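# Maximally recoverable LRCs below the skew-polynomial bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopi and Guruswami constructed maximally recoverable local reconstruction codes with $g$ groups of size $r$, $a$ local parities per group and $h$ global parities over fields of size $O(\max\{r,g\})^{\min\{h,r-a\}}$. For fixed $g$, the regime used in practice, this is $O(n^h)$, where $n=gr$. For $h=3$ and $g\ge3$, the known lower bound is $\Omega(n^2)$.

We close this gap with explicit codes over fields of size $O(n^2)$, for every fixed $g$, every $a$ and every characteristic. For $h=4$ and $g\le4$ we obtain $O(n^3)$, which is optimal when $g=4$ and $2\le a\le r/2$. For every $h\ge3$ we also improve the exponent in ranges where there are very few groups or very many groups.

## 1. Introduction

Let $n=gr$ with $g\ge2$, $1\le a<r$ and $h\le g(r-a)$. An $(n,r,h,a,q)$ local reconstruction code (LRC) has the form
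$$\Big\{(v_1,\dots,v_g)\in(\mathbb F_q^r)^g:\ A_iv_i=0\text{ for all }i,\quad \sum_i B_iv_i=0\Big\},$$
where $A_i$ is an $a\times r$ matrix and $B_i$ is an $h\times r$ matrix.

A *pattern* consists of a set $E_i$ of coordinates in each group $i$, with $|E_i|=a+e_i$, $e_i\ge0$ and $\sum_i e_i=h$. Its *type* is the list of nonzero $e_i$. The code is *maximally recoverable* (MR) if any $a$ columns of each $A_i$ are independent and no nonzero codeword is supported on a pattern. Write $q^*$ for the least field size for which an MR LRC with the given $n,r,h,a$ exists.

### 1.1 The best previous results

The main theorem of Gopi and Guruswami [GG] builds on [MK] and is closely related to the independent work [CMST]. It gives explicit MR LRCs with
$$q=O(\max\{r,g\})^{\min\{h,r-a\}}.\tag{1}$$
According to the 2026 survey [BG], this is still the best bound for most parameters. Better bounds are known in the following regimes.

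* **Few groups.** Dhar and Gopi [DG], extending Hu and Yekhanin [HY], obtain
$$q=O(n)^{h+(g-1)a-\lceil h/g\rceil}.\tag{2}$$
* **One local parity.** For $a=1$ there are further constructions in [GHJY], [HY] and [GG, Theorem 1.5]. The last takes a code of distance $h+2$ as input. For $h=3$ and fixed $g$, the best known input codes (see [Du, YD]) give exponent $7/3$ in general and exponent $2$ for $g\le3$.
* **Very small groups.** For fixed $h$ and $r=o(\log n/\log\log n)$, Liu and Xing [LX] obtain $q=n^{h-2+1/(h-1)+o(1)}$. Martínez-Peñas [MP] obtains $q\le(2r)^{r-a}(\lfloor g/r\rfloor+1)^{h-1}$.

Gopi, Guruswami and Yekhanin [GGY] proved the lower bound
$$q^*=\Omega_h\big(g\,(r-a)^{h-1}\big)\qquad\text{when }2\le h\le\min\{a+2,g\},\tag{3}$$
which we quote in the form given in [GG, §1.1]. For $h\ge2$, the survey [BG] lists only two cases in which the order of $q^*$ is known: $h=2$, and $r,\,r-a=\Theta(\sqrt n)$ with fixed $h\le a+2$. In particular, for $h=3$ and fixed $g\ge3$, $a\ge2$, the best bounds were $\Omega(n^2)$ and $O(n^3)$.

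### 1.2 New results

**Theorem 1 (three global parities).** Let $Q$ be a prime power and $k\ge1$, with $g\le Q$ and $r\le Q^k$. For every $a$ there is an explicit MR LRC with $h=3$ and $q=Q^{2k+2}$.

**Theorem 2 (four global parities).** Let $g\le4$. Let $\ell$ be a prime power such that either $\ell\equiv1\pmod4$ and $\ell\ge8r+4$, or $\ell\equiv1\pmod3$ and $\ell\ge27r+4$. For every $a$ there is an explicit MR LRC with $h=4$ and $q=\ell^3$.

Both theorems apply in every characteristic. For example, Theorem 1 handles four groups of size 64 over $\mathbb F_{2^{16}}$, for any $a$.

**Corollary 3.**

(a) Let $h=3$ and $a\le r/2$. Then $q^*=\Theta(n^2)$ for every fixed $g\ge3$, and $q^*=n^{2+o(1)}$ whenever $3\le g=n^{o(1)}$.

(b) Let $h=g=4$ and $2\le a\le r/2$. Then $q^*=\Theta(n^3)$.

(c) For $h=3$ and all $n,r,a$, there are explicit MR LRCs with $q=O(n^{24/11})$, with an absolute implied constant.

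The best previous bound valid for all parameters in (c) was $O(n^3)$. The next two theorems apply to every $h\ge3$.

**Theorem 4 (few groups).** Let $h\ge3$ and $b=\lfloor (h-2)/g\rfloor+2$. Let $Q\ge g$ be a prime power coprime to $a+b-1$, and let $\ell=Q^{k+1}$ with $Q^k\ge r$. There is an explicit MR LRC with $q=\ell^m$ in each of the following cases:

(a) $m=h+(g-1)a-b$;

(b) $g=2$ and $m=2\lceil h/2\rceil-2$.

For fixed $g,h,a$ we can take $\ell=O(n)$. Unless $h\equiv1\pmod g$, we have $b=\lceil h/g\rceil+1$, so (a) saves a factor of $n$ over (2). Hu and Yekhanin [HY] obtained this saving for $a=1$ under arithmetic conditions on the parameters. The exponent in (b) is less than $h$ however large $a$ is.

**Theorem 5 (many groups).** Let $h\ge3$ and let $\ell\ge r$ be a prime power. There is an explicit MR LRC in each of the following cases:

(a) $s\ge\lfloor h/2\rfloor$ is an integer, $g\le(\ell-1)\ell^s$, and $q=\ell^{(h-1)(s+1)+1}$;

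(b) $h=3$, $g\le(\ell-1)\ell^2$, and $q=\ell^6$.

When $g\ge r^{s+1}$, part (a) gives $q=O_{h,s}(g^{h-1+1/(s+1)})$ in place of the bound $O(g)^h$ from (1). Unlike the bounds quoted from [LX] and [MP], it is useful when $r$ is a power of $n$.

The table shows the exponent of $n$ in the field size for fixed $g,h,a$.

| Parameters | Previous best | This paper | Optimal? |
|---|---|---|---|
| $h=3,\ g\ge3,\ a\ge2$ | $3$ | $2$ | yes |
| $h=3,\ g\ge4,\ a=1$ | $7/3$ | $2$ | yes |
| $h=4,\ g=4,\ a\ge2$ | $4$ | $3$ | yes |
| $h=4,\ g=3,\ a\ge2$ | $4$ | $3$ | not known |
| $h=3,\ g=2,\ a\ge2$ | $3$ | $2$ | not known |
| $h\ge4$ even, $g=2,\ a\ge2$ | $\frac h2+\min\{a,\frac h2\}$ | $\frac h2-1+\min\{a,\frac h2-1\}$ | not known |

### 1.3 Method and credits

The construction in [GG] uses an extension of degree $h$ of a field of size about $r$, when $h\le r-a$ and $g$ is fixed. Theorems 1 and 2 use an extension of degree $h-1$. Every determinant that must be nonzero is made a polynomial of degree at most $h-2$ in a generator of the extension. We then force one of its coefficients to be nonzero by a trace or coset condition on the evaluation points. For fixed $g$, this condition costs only a constant factor in the field size.

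Several ingredients come from earlier work.

* The point configuration behind Theorem 1, a trace preimage of a conic, is the one used to construct Korchmáros–Mazzocca arcs [KM, GW].
* Cauchy rows and multiplicative cosets were used for MR LRCs in [GGY].
* Continuing the local Vandermonde matrix into the global rows is the device of [GG, CMST].
* Theorem 4 refines the method of [HY, DG].
* Theorem 5 places several groups in one conjugacy class, as in [MP], using subspace direct sum systems, as in [LX]. Its new point is that subspaces of dimension $\lfloor h/2\rfloor$ suffice.

Apart from the use of (1) and (3) in Corollary 3, the proofs use only standard facts about finite fields.

## 2. Preliminaries

Each construction uses finite fields $F\subseteq K$, and the code is defined over $K$. The coordinates of group $i$ are indexed by a set $X_i\subseteq F$ of size $r$. The local checks are always
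$$\sum_{x\in X_i}v_x\,x^j=0\qquad(0\le j<a).\tag{4}$$
They form a Vandermonde matrix, so any $a$ columns are independent. We specify $B_i$ as an $F$-linear map $F^{X_i}\to K^h$. The columns of the matrix $B_i$ are the images of the unit vectors.

For $E\subseteq X_i$ with $|E|=a+e$, let $V(E)$ be the space of vectors in $F^{X_i}$ that are supported on $E$ and satisfy (4). It has dimension $e$ over $F$.

Given a pattern, put $V=\bigoplus_iV(E_i)$, which has dimension $h$. The *pattern matrix* $M$ is the $h\times h$ matrix with columns $\sum_iB_i(v_i)$, where $(v_i)_i$ runs over an $F$-basis of $V$. Unless stated otherwise, we use a union of bases of the spaces $V(E_i)$.

An $F$-basis of $V$ is also a $K$-basis of the vectors over $K$ that are supported on the pattern and satisfy all local checks. Codewords supported on the pattern therefore correspond to the kernel of $M$. Hence **the code is MR if and only if every pattern matrix is nonsingular**.

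Define
$$S_j(v)=\sum_xv_x\,x^{a+j-1}\quad(j\ge1),\qquad P_E(z)=\prod_{x\in E}(z-x),\qquad \sigma(E)=\sum_{x\in E}x.$$

**Lemma 6.** Let $|E|=a+e$ with $e\ge1$.

(a) The map $(S_1,\dots,S_e):V(E)\to F^e$ is an isomorphism.

(b) If $v\in V(E)$ and $S_1(v)=\dots=S_{e-1}(v)=0$, then $S_{e+1}(v)=\sigma(E)S_e(v)$.

(c) The formula $\sum_x v_x/(z-x)=f_v(z)/P_E(z)$ defines an isomorphism $v\mapsto f_v$ from $V(E)$ onto the polynomials over $F$ of degree less than $e$.

*Proof.* (a) A vector in the kernel is annihilated by a Vandermonde matrix of order $a+e$, so it is zero. The dimensions agree.

(b) Expand $0=\sum_xv_xP_E(x)$ in powers of $x$. All terms of degree at most $a+e-2$ vanish, leaving $S_{e+1}(v)-\sigma(E)S_e(v)$.

(c) In the expansion $\sum_xv_x/(z-x)=\sum_{j\ge0}\big(\sum_xv_xx^j\big)z^{-j-1}$, the first $a$ terms vanish. So the polynomial $f_v$ has degree at most $e-1$. The map is injective by uniqueness of partial fractions, and the dimensions agree. ∎

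We also use Moore's criterion. If $|F|=\ell$ and $\beta_1,\dots,\beta_t$ are $F$-linearly independent elements of an extension of $F$, then the matrix $(\beta_j^{\ell^{i-1}})_{1\le i,j\le t}$ is nonsingular.

## 3. Three global parities: proof of Theorem 1

**Construction.** Let $F=\mathbb F_{Q^{k+1}}$ and let $K=F(\theta)$ be its quadratic extension. The trace $T:F\to\mathbb F_Q$ is $\mathbb F_Q$-linear and onto, and its kernel has $Q^k\ge r$ elements. Choose

* a set $X\subseteq\ker T$ of size $r$;
* an element $\eta\in F$ with $T(\eta)=1$;
* distinct elements $c_1,\dots,c_g\in\mathbb F_Q$.

Put $X_i=X$ for all $i$, and
$$B_i(v)=\begin{pmatrix}S_1(v)\\ S_2(v)+\eta c_i^2\,S_1(v)\\ S_3(v)+\theta c_i\,S_1(v)\end{pmatrix}.$$
Thus the column of $B_i$ indexed by $x$ is $x^a\,(1,\ x+\eta c_i^2,\ x^2+\theta c_i)^{\mathsf T}$.

Fix a pattern. By linearity in the last row, $\det M=D_0+\theta D_1$ with $D_0,D_1\in F$. Here $D_1$ is the determinant with columns
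$$\big(S_1(v),\ \ S_2(v)+\eta c_i^2S_1(v),\ \ c_iS_1(v)\big)^{\mathsf T}.$$
Since $\theta\notin F$, the matrix $M$ is nonsingular whenever $D_1\ne0$.

**Type (3).** All columns come from one group. Subtracting multiples of the first row turns $M$ into the matrix of $(S_1,S_2,S_3)$. This is nonsingular by Lemma 6(a).

**Type (2,1).** Let $e_i=2$ and $e_j=1$. Put the columns of group $i$ first, and let $v$ span $V(E_j)$. In $D_1$, subtract $c_i$ times the first row from the third row, which becomes
$$\big(0,\ 0,\ (c_j-c_i)S_1(v)\big).$$
By Lemma 6(a), its last entry is nonzero and the upper left $2\times2$ block is nonsingular. So $D_1\ne0$.

**Type (1,1,1).** Number the three groups involved $1,2,3$, and scale their basis vectors so that $S_1=1$. By Lemma 6(b),
$$D_1=\det\begin{pmatrix}1&1&1\\ y_1&y_2&y_3\\ c_1&c_2&c_3\end{pmatrix},\qquad y_i=\sigma(E_i)+\eta c_i^2 .$$
Since $E_i\subseteq\ker T$, we have $T(y_i)=c_i^2$. The cofactors of the middle row lie in $\mathbb F_Q$, so
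$$T(D_1)=\det\begin{pmatrix}1&1&1\\ c_1^2&c_2^2&c_3^2\\ c_1&c_2&c_3\end{pmatrix}\neq0 .$$
Hence $D_1\ne0$.

These are all the types, so the code is MR. ∎

## 4. Four global parities: proof of Theorem 2

### 4.1 Construction

Let $F=\mathbb F_\ell$ and let $K=F(\theta)$ be its cubic extension. Put $d=2$ in the first case of the theorem and $d=3$ in the second. The group $\Gamma$ of $d$-th powers in $F^*$ has index $d$ and contains $-1$. Write $u\sim u'$ if $u/u'\in\Gamma$, and fix $\nu\in F^*\setminus\Gamma$.

Fix distinct $z_1,\dots,z_4\in F$. Classify the remaining $\ell-4\ge d^3r$ elements $x$ by the cosets of $(z_1-x)/(z_j-x)$ for $j=2,3,4$. There are at most $d^3$ classes, so one of them contains a set $X$ of size $r$. It can be found by scanning $F$.

Thus there are $\rho_1=1$ and $\rho_2,\rho_3,\rho_4\in F^*$ with $(z_1-x)/(z_j-x)\sim\rho_j$ for all $x\in X$. Consequently,
$$\frac{P_E(z_j)}{P_E(z_k)}\sim\Big(\frac{\rho_k}{\rho_j}\Big)^{|E|}\qquad\text{for all }E\subseteq X.\tag{5}$$
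Every group uses the set $X$. Put
$$\pi_j=\prod_{k\ne j}(z_j-z_k)^{-1},\qquad \kappa=\frac{\pi_4}{\pi_3}\Big(\frac{\rho_3}{\rho_4}\Big)^{a+3}\rho_2^{\,a+1}.$$

Label the groups by distinct pairs $(s,t)\in\{0,1\}^2$. For the group $(s,t)$, define
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,\ \nu^{st},\ \nu^{t},\ \kappa\nu^{st-s}),\qquad y_j(v)=\lambda_j\sum_{x}\frac{v_x}{z_j-x}.$$
Its global checks are
$$B_{(s,t)}(v)=\big(y_1,\ \ y_2,\ \ y_3+\theta s\,y_1,\ \ y_4+\theta t\,y_2\big)^{\mathsf T}.$$

For $v\in V(E)$ with $|E|=a+e$, Lemma 6(c) gives
$$y_j(v)=\lambda_j\,f_v(z_j)/P_E(z_j).\tag{6}$$
By interpolation, any $e$ of the four functionals $y_j$ give an isomorphism $V(E)\to F^e$. In particular, if $e=1$ and $v\ne0$, then all four values $y_j(v)$ are nonzero.

### 4.2 Verification

We have $\det M=D_0+\theta D_1+\theta^2D_2$ with $D_0,D_1,D_2\in F$. Since $\theta$ has degree 3 over $F$, one nonzero coefficient suffices. Call two labels *opposite* if they differ in both coordinates, and *adjacent* if they differ in one.

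**Type (4).** Row operations turn $M$ into the matrix of $(y_1,y_2,y_3,y_4)$, which is nonsingular by (6).

The next three cases use $D_2$, the determinant with columns $(y_1,y_2,sy_1,ty_2)^{\mathsf T}$. Row operations of determinant $\pm1$ turn these columns into
$$\big((1-s)y_1,\ sy_1,\ (1-t)y_2,\ ty_2\big)^{\mathsf T}=y_1\mathbf a_s+y_2\mathbf b_t,$$
where $\mathbf a_0,\mathbf a_1,\mathbf b_0,\mathbf b_1$ is the standard basis of $F^4$.

View the group $(s,t)$ as the edge $\mathbf a_s\mathbf b_t$ of a 4-cycle. A group with $e=2$ contributes the span of both endpoints. A group with $e=1$ contributes one combination of its endpoints, with both coefficients nonzero.

**Type (2,2), opposite labels.** The two edges cover all four vertices, so $D_2\neq0$.

**Type (2,1,1).** The three edges form a path through all four vertices. The column span contains both endpoints of the edge with $e=2$. If it contains one endpoint of an edge with $e=1$, it also contains the other. So it is all of $F^4$, and $D_2\ne0$.

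**Type (1,1,1,1).** Scale the column of the group $(s,t)$ to $\mathbf a_s+w_{s,t}\mathbf b_t$. Then
$$D_2=\pm(w_{0,0}w_{1,1}-w_{0,1}w_{1,0}).$$
By (5) and (6), $w_{s,t}=y_2/y_1\sim\nu^{st}\rho_2^{a+1}$. The quotient of the two products therefore lies in $\nu\Gamma$, and so it is not $1$. Hence $D_2\ne0$.

The remaining two cases involve two groups, $(s,t)$ and $(s',t')$, with erased sets $E$ and $E'$. Primes refer to the second group. In $M$, subtract $\theta s$ times row 1 from row 3, and $\theta t$ times row 2 from row 4. The columns of the two groups become
$$(y_1,y_2,y_3,y_4)^{\mathsf T}\quad\text{and}\quad\big(y_1',\ y_2',\ y_3'+\theta(s'-s)y_1',\ y_4'+\theta(t'-t)y_2'\big)^{\mathsf T}.\tag{7}$$

**Type (2,2), adjacent labels.** Suppose first that $s\ne s'$ and $t=t'$. In (7), $\theta$ occurs only in row 3. If the coefficient of $\theta$ in the determinant vanishes, then there are $v\in V(E)$ and $v'\in V(E')$, not both zero, with
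$$y_1'(v')=0,\qquad y_j(v)+y_j'(v')=0\quad(j=1,2,4).$$
Then $y_1(v)=0$ too, so $f_v$ and $f_{v'}$ are scalar multiples of $z-z_1$. The equation for $j=2$ shows that both are nonzero. Hence $y_4(v)/y_2(v)=y_4'(v')/y_2'(v')$. But (5) and (6) give
$$\frac{y_4(v)}{y_2(v)}\sim\nu^{-s}\,\kappa\,\frac{z_4-z_1}{z_2-z_1}\Big(\frac{\rho_4}{\rho_2}\Big)^{a+2},$$
and the same holds for $v'$ with $s'$ in place of $s$. This forces $\nu\in\Gamma$, a contradiction.

Now suppose that $s=s'$ and $t\ne t'$. The same argument gives nonzero multiples $f_v,f_{v'}$ of $z-z_2$ with $y_3(v)/y_1(v)=y_3'(v')/y_1'(v')$. This time
$$\frac{y_3(v)}{y_1(v)}\sim\nu^{t}\,\frac{z_3-z_2}{z_1-z_2}\,\rho_3^{\,a+2},$$
and likewise for $v'$ with $t'$. Again $\nu\in\Gamma$, a contradiction.

**Type (3,1).** Let $|E|=a+3$ and $|E'|=a+1$. By Lagrange interpolation, $\sum_j\pi_jf(z_j)=0$ whenever $\deg f\le2$. By (6), the three independent columns of the first group in (7) therefore span the hyperplane
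$$\Big\{Y\in K^4:\sum_ju_jY_j=0\Big\},\qquad u_j=\pi_jP_E(z_j)/\lambda_j\in F^*.$$
Evaluate the form $\sum_j u_jY_j$ on the remaining column. The result is $C_0+\theta C_1$, where $C_0,C_1\in F$ and
$$C_1=(s'-s)\,u_3y_1'+(t'-t)\,u_4y_2'.$$
It suffices to show that $C_1\ne0$. For adjacent labels, exactly one of the two terms is nonzero. For opposite labels, $(s',t')=(1-s,1-t)$, and
$$\frac{u_4y_2'}{u_3y_1'}=\frac{\lambda_3\lambda_2'}{\lambda_4}\cdot\Big(\frac{\pi_4}{\pi_3}\,\frac{P_E(z_4)}{P_E(z_3)}\,\frac{P_{E'}(z_1)}{P_{E'}(z_2)}\Big).$$
The first factor equals $\nu^{\,t+(1-s)(1-t)-st+s}/\kappa=\nu/\kappa$. By (5), the second factor lies in $\kappa\Gamma$. So the ratio lies in $\nu\Gamma$, which contains neither $1$ nor $-1$. Hence $C_1\neq0$.

All five types have been covered, so the code is MR. ∎

## 5. Few groups: proof of Theorem 4

Let $F=\mathbb F_\ell$, and identify $K=\mathbb F_{\ell^m}$ with $F^m$ as an $F$-space. Let $T:F\to\mathbb F_Q$ be the trace. Choose distinct $c_1,\dots,c_g\in\mathbb F_Q$ and sets $X_i\subseteq T^{-1}(c_i)$ of size $r$. These sets are pairwise disjoint.

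If $e_i=b-1$, then $T(\sigma(E_i))=(a+b-1)c_i$. Since $a+b-1$ is coprime to $Q$,
$$\sigma(E_i)\ne\sigma(E_j)\qquad\text{whenever }i\ne j\text{ and }e_i=e_j=b-1.\tag{8}$$

For $v=(v_1,\dots,v_g)$, put $\Sigma_j(v)=\sum_iS_j(v_i)$ and $\Pi=(\Sigma_1,\dots,\Sigma_b)$. Define $\beta(v)\in F^m=K$ by
$$\beta(v)=\begin{cases}\big(\Sigma_{b+1}(v),\dots,\Sigma_{h+(g-1)a}(v)\big)&\text{in case (a)},\\[2pt] \big(\Sigma_{b+1}(v),\dots,\Sigma_h(v),\ S_1(v_1),\dots,S_u(v_1)\big)&\text{in case (b)}.\end{cases}$$
In case (b), $b=\lfloor h/2\rfloor+1$, and we set $u=h-b=\lceil h/2\rceil-1$. The global checks are given by the $F$-linear map
$$v\longmapsto\big(\Pi(v),\ \beta(v),\ \beta(v)^\ell,\ \dots,\ \beta(v)^{\ell^{h-b-1}}\big)\in K^h.$$
Fix a pattern, with associated space $V$.

**Step 1: $\Pi$ maps $V$ onto $F^b$.** If some $e_i\ge b$, this follows from Lemma 6(a). Otherwise, two distinct groups $i,j$ have $e_i=e_j=b-1$. Indeed, if at most one group did, we would have $h\le g(b-2)+1\le h-1$.

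By Lemma 6(a), $\Pi(V)$ projects onto the first $b-1$ coordinates. By Lemma 6(a) and (b), it contains $(0,\dots,0,1,\sigma(E_i))$ and $(0,\dots,0,1,\sigma(E_j))$. By (8), their difference is a nonzero multiple of the last unit vector. So $\Pi(V)=F^b$.

**Step 2: if $v\in V$, $\Pi(v)=0$ and $\beta(v)=0$, then $v=0$.**

In case (a), regard $v$ as a vector indexed by the $ga+h$ distinct points of $\bigcup_iE_i$. The hypotheses and the local checks give $\sum_xv_xx^j=0$ for $0\le j<ga+h$. So $v=0$.

In case (b), we have $\Sigma_1(v)=\dots=\Sigma_h(v)=0$, and hence $S_j(v_1)=S_j(v_2)=0$ for $j\le u$. If some $e_i\le u$, then $v_i=0$ by Lemma 6(a). The other component is then annihilated by $S_1,\dots,S_h$, so it is zero too.

Otherwise $h$ is even and $e_1=e_2=u+1=b-1$. Put $c=S_{b-1}(v_1)=-S_{b-1}(v_2)$. Lemma 6(b) gives
$$0=\Sigma_b(v)=c\,\big(\sigma(E_1)-\sigma(E_2)\big).$$
So $c=0$ by (8), and $v=0$ by Lemma 6(a).

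**Step 3: $M$ is nonsingular.** Choose a basis of $V$ consisting of preimages under $\Pi$ of the $b$ unit vectors, followed by a basis of $V\cap\ker\Pi$. In this basis $M$ is block triangular. One diagonal block is the identity. The other is the Moore matrix of $h-b$ elements of $K$, which are $F$-independent by Step 2. So $M$ is nonsingular. ∎

## 6. Many groups: proof of Theorem 5

Let $F=\mathbb F_\ell$ and $u=\lfloor h/2\rfloor$. Suppose we have $F$-linear maps $\phi_\alpha:F^u\to F^D$, indexed by a set $\mathcal A$, with the following property.

> $(*)$ If $I\subseteq\mathcal A$, $|I|\le h$ and $\sum_{\alpha\in I}\phi_\alpha(w_\alpha)=0$, then every $w_\alpha$ is zero.

We first show that this gives an MR LRC over $K=\mathbb F_{\ell^{D+h-u}}$ whenever $g\le(\ell-1)|\mathcal A|$.

**Construction.** Use the same $r$-element set $X\subseteq F$ for every group. Label the groups by distinct pairs $(\alpha,j)$ with $\alpha\in\mathcal A$ and $0\le j\le\ell-2$. Identify $K$ with $F^D\times F^{h-u}$, and put
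$$\beta_\alpha(v)=\big(\phi_\alpha(S_1(v),\dots,S_u(v)),\ S_{u+1}(v),\dots,S_h(v)\big)\in K.$$
Let $\gamma$ generate $K^*$, and let $\Phi_j(y)=\gamma^jy^\ell$. The global checks of the group $(\alpha,j)$ are
$$B_{(\alpha,j)}(v)=\big(\Phi_j^{\,t}(\beta_\alpha(v))\big)_{0\le t<h},$$
where $\Phi_j^t$ is the $t$-fold iterate. These are the skew Vandermonde columns used in [GG].

**Independence for a fixed $j$.** Fix a pattern and a value of $j$. Suppose that $\sum_\alpha\beta_\alpha(v_\alpha)=0$ with $v_\alpha\in V(E_{(\alpha,j)})$. At most $h$ of these spaces are nonzero, so $(*)$ gives $S_1(v_\alpha)=\dots=S_u(v_\alpha)=0$ for all $\alpha$.

By Lemma 6(a), $v_\alpha=0$ whenever $e_{(\alpha,j)}\le u$. Since $2(u+1)>h$, at most one group remains. The last $h-u$ coordinates show that $S_{u+1},\dots,S_h$ also vanish on its vector, so that vector is zero too. Thus, for each $j$, the values $\beta_\alpha(v)$ on the basis vectors of the groups $(\alpha,j)$ are $F$-independent.

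**Nonsingularity.** Choose $\zeta$ in an algebraic closure of $K$ with $\zeta^{\ell-1}=\gamma$. Then $\zeta^{|K|}=\omega\zeta$, where $\omega=\gamma^{(|K|-1)/(\ell-1)}\in F^*$ has order $\ell-1$. So $\zeta$ has $\ell-1$ conjugates over $K$, and $1,\zeta,\dots,\zeta^{\ell-2}$ are $K$-independent.

It follows that the $h$ elements $\zeta^j\beta_\alpha(v)$, taken over all basis vectors of the pattern, are $F$-independent. Moreover, $(\zeta^jy)^{\ell^t}=\zeta^j\Phi_j^{\,t}(y)$ for all $y\in K$. So $M$ is their Moore matrix with the columns rescaled, and it is nonsingular.

It remains to supply the maps $\phi_\alpha$.

**Part (a).** Let $\mathcal A=L=\mathbb F_{\ell^s}$. Since $s\ge u$, we can identify $F^u$ with a subspace $U\subseteq L$. Put
$$\phi_\alpha(w)=(w,\alpha w,\dots,\alpha^{h-1}w)\in U\times L^{h-1}.$$
Property $(*)$ follows from the Vandermonde determinant. Here $D=u+(h-1)s$, so $D+h-u=(h-1)(s+1)+1$.

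**Part (b).** Here $u=1$. We use the affine points of an elliptic quadric. Let $\mathcal A=\mathbb F_{\ell^2}$ and
$$\phi_\alpha(w)=w\,(1,\alpha,\alpha^{\ell+1})\in F\times\mathbb F_{\ell^2}\times F .$$
In a nontrivial relation among at most three of these vectors, the first two components force the $\alpha$'s onto a line $\{\alpha_0+\tau\delta:\tau\in F\}$ with $\delta\ne0$. On this line, $\alpha^{\ell+1}$ is a quadratic in $\tau$ with leading coefficient $\delta^{\ell+1}\ne0$. The relation would then hold among the vectors $(1,\tau,\tau^2)$ for distinct $\tau$, which is impossible. So $(*)$ holds with $D=4$, and $D+h-u=6$. ∎

## 7. Proof of Corollary 3

**(a)** In Theorem 1, let $Q$ be the power of 2 with $g\le Q<2g$, and let $k$ be minimal with $Q^k\ge r$. Then $Q^{k-1}<r$, so
$$q=Q^{2k+2}<16g^4r^2=16g^2n^2.\tag{9}$$
For $g\ge3$ and $a\le r/2$, the bound (3) gives $q^*=\Omega(n^2/g)$. Both claims follow.

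**(b)** Apply Theorem 2 with $\ell$ the least power of 4 that is at least $27r+4$. This gives $q=O(n^3)$, and (3) gives $q^*=\Omega(n^3)$.

**(c)** Write $g=r^\tau$, so that $n=r^{1+\tau}$. There are four ranges.

* If $\tau\le1/10$, then $g^4r^2\le n^{24/11}$, and (9) suffices.
* If $1/10<\tau\le1/2$, choose $k\in\{2,\dots,9\}$ with $1/(k+1)<\tau\le1/k$. Theorem 1 with parameter $k$ and $Q=\Theta(r^{1/k})$ gives $q=O(r^{(2k+2)/k})$. With parameter $k+1$ and $Q=\Theta(g)$, it gives $q=O(g^{2k+4})$. The resulting exponent of $n$ is
$$\min\Big\{\frac{2k+2}{k(1+\tau)},\ \frac{(2k+4)\tau}{1+\tau}\Big\}.$$
The first term decreases in $\tau$ and the second increases. They are equal at $\tau=\frac{k+1}{k(k+2)}$, where their value is $2+\frac2{k^2+3k+1}\le\frac{24}{11}$.
* If $1/2<\tau\le2$, then (1) gives $q=O(\max\{r,g\}^3)=O(n^2)$.
* If $\tau>2$, then Theorem 5(b) gives $q=O(\max\{r^6,g^2\})=O(n^2)$. ∎

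## 8. What remains open

We do not improve (1) for all parameters, and (3) shows that this is impossible when $r,\,r-a=\Theta(\sqrt n)$ and $h\le a+2$ is fixed. For fixed $g\ge h$ and fixed $a\ge h-2$, the optimal exponent of $n$ lies between $h-1$ and $h$. We have shown that it equals $h-1$ for $h=3$ and for $h=g=4$. It remains undetermined for $h=4$, $g\ge5$, and for $h\ge5$. We also do not improve the exponent of [LX] for constant $r$.

## References

[BG] J. Brakensiek and V. Guruswami. Maximal recoverability: a nexus of coding theory. arXiv:2602.22042, 2026.

[CMST] H. Cai, Y. Miao, M. Schwartz and X. Tang. A construction of maximally recoverable codes with order-optimal field size. *IEEE Trans. Inf. Theory* 68(1):204–212, 2022.

[DG] M. Dhar and S. Gopi. A construction of maximally recoverable LRCs for small number of local groups. arXiv:2212.12123.

[Du] I. Dumer. Nonbinary double-error-correcting codes designed by means of algebraic varieties. *IEEE Trans. Inf. Theory* 41(6), 1995.

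[GG] S. Gopi and V. Guruswami. Improved maximally recoverable LRCs using skew polynomials. *IEEE Trans. Inf. Theory*, 2022. arXiv:2012.07804.

[GGY] S. Gopi, V. Guruswami and S. Yekhanin. Maximally recoverable LRCs: a field size lower bound and constructions for few heavy parities. *IEEE Trans. Inf. Theory* 66(10):6066–6083, 2020.

[GHJY] P. Gopalan, C. Huang, B. Jenkins and S. Yekhanin. Explicit maximally recoverable codes with locality. *IEEE Trans. Inf. Theory* 60(9):5245–5256, 2014.

[GW] A. Gács and Zs. Weiner. On $(q+t,t)$-arcs of type $(0,2,t)$. *Des. Codes Cryptogr.* 29, 2003.

[HY] G. Hu and S. Yekhanin. New constructions of SD and MR codes over small finite fields. *ISIT*, 1591–1595, 2016.

[KM] G. Korchmáros and F. Mazzocca. On $(q+t)$-arcs of type $(0,2,t)$ in a desarguesian plane of order $q$. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.

[LX] S. Liu and C. Xing. Maximally recoverable local reconstruction codes from subspace direct sum systems. arXiv:2111.03244.

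[MK] U. Martínez-Peñas and F. R. Kschischang. Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes. *IEEE Trans. Inf. Theory* 65(12):7790–7805, 2019.

[MP] U. Martínez-Peñas. A general family of MSRD codes and PMDS codes with smaller field sizes from extended Moore matrices. *SIAM J. Discrete Math.* 36(3):1868–1886, 2022.

[YD] S. Yekhanin and I. Dumer. Long nonbinary codes exceeding the Gilbert–Varshamov bound for any fixed distance. arXiv:cs/0406039, 2004.
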